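\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\| #1 \|}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\HH{\mathcal H}
\def\VV{\mathcal V}
\def\Obs{\mathrm{Obs}}
\def\n{\mathbf n}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\dd{\,\mathrm d}
\def\deln{\partial_{\n}}
\def\ngl{O(\lambda^{-\infty})}

\begin{document}

\title{\bfseries On the null controllability of bulk-surface heat equations:\\
Minimal times, Robin coupling and the role of boundary analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat equation with a dynamic boundary condition and an interior control in dimension $d\ge2$. With surface diffusion, it is known to be null controllable in every time. Whether this persists without surface diffusion was an open problem, and a positive answer was expected. We show that the answer is negative. An analytic piece of the boundary forces a positive minimal control time. In the ball, we compute this time for rotation invariant control regions, and we exhibit regions for which it is infinite. On the other hand, every smooth domain has arbitrarily $C^\infty$-small perturbations on which the equation is null controllable in every time from every open set. We also treat a Robin type coupling of bulk and surface. For this coupling, null controllability from the interior holds in every time with surface diffusion and fails in every time without it.
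\end{abstract}

\setlength\parindent{0ex}
\setlength\parskip{1ex}

\section{Introduction}

Throughout, $\Omega\subset\R^d$ with $d\ge2$ is a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outward unit normal $\n$. The control region $\omega\subset\Omega$ is open and nonempty.

\paragraph{A control problem with bulk-surface coupling.}
For constants $\delta,K\ge0$, we consider the system
\begin{subequations}\label{SYS}
\begin{alignat}{2}
\partial_t u-\Delta u&=\one_\omega h&&\quad\text{in }(0,T)\times\Omega,\\
\partial_t v-\delta\Delta_\Gamma v+\deln u&=0&&\quad\text{on }(0,T)\times\Gamma,\\
K\deln u&=v-u&&\quad\text{on }(0,T)\times\Gamma.\label{SYS:3}
\end{alignat}
\end{subequations}
The coupling \eqref{SYS:3} is of Dirichlet type if $K=0$ and of Robin type if $K>0$. The system is \emph{null controllable in time $T$} if every initial state in $L^2(\Omega)\times L^2(\Gamma)$ can be steered to $(u,v)(T)=(0,0)$ by some $h\in L^2((0,T)\times\omega)$. The infimum of these times is the \emph{minimal time} $T_*\in[0,\infty]$.

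Maniar, Meyries and Schnaubelt \cite{MMS} proved that $T_*=0$ if $\delta>0$ and $K=0$. Their result has been extended in many directions, for instance to boundary controls \cite{CGKM}; see the survey \cite{CM}. The underlying Carleman estimate needs $\delta>0$ to absorb a tangential gradient term, as is pointed out in \cite[Remark~3.3]{MMS}.

\paragraph{The problem without surface diffusion.}
For $\delta=K=0$, the system becomes
\begin{equation}\label{DYN}
\partial_tu-\Delta u=\one_\omega h\quad\text{in }\Omega,\qquad \partial_tu+\deln u=0\quad\text{on }\Gamma .
\end{equation}
It is null controllable in dimension one \cite{AJMZ,CM}. Controls acting on the whole boundary are considered in the preprint \cite{BW}. For $d\ge2$ and $\omega\Subset\Omega$, the null controllability of \eqref{DYN} is Open Problem~4.1 of Chorfi and Maniar \cite{CM}, who expect it to hold. We prove three results.
\begin{itemize}[leftmargin=*]
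\item If $\Gamma$ is real analytic near one point, then $T_*>0$ for every $\omega\Subset\Omega$ (Theorem~\ref{THM:NEG}). Hence the expected statement is false in every dimension $d\ge2$.
\item If $\Omega$ is the unit ball and $\omega$ is the concentric ball of radius $\varrho$, then $T_*=\log(1/\varrho)$. If $\overline\omega$ misses a ray issuing from the center, then $T_*=\infty$ (Theorem~\ref{THM:BALL}).
\item Arbitrarily $C^\infty$-close to any smooth domain, there is a smooth domain for which $T_*=0$ for every $\omega$ (Theorem~\ref{THM:DENSE}).
\end{itemize}
Since analytic domains are dense as well, small-time null controllability of \eqref{DYN} holds on one $C^\infty$-dense set of domains and fails on another. We do not characterize the smooth domains with $T_*=0$. Our examples come from a random construction.

The mechanism is as follows. The system \eqref{DYN} has surface modes which resemble Steklov eigenfunctions. A mode of frequency $\lambda$ decays in time only like $e^{-\lambda t}$. For Steklov eigenfunctions, the size in $\omega$ is $\ngl$ if $\Gamma$ is smooth \cite{HL} and $O(e^{-c\lambda})$ if $\Gamma$ is analytic \cite{GT}. In the analytic case, the two exponential rates compete. In the smooth case, we can scatter tiny bumps over $\Gamma$, each of which transmits one boundary value of the solution to the interior with a subexponential loss. We show that these values determine the solution.

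\paragraph{The problem with Robin type coupling.}
Null controllability under a Robin type coupling is raised in \cite[Open Problem~4.4]{CM}. We settle it for the system \eqref{SYS} in Theorems~\ref{THM:NEG} and~\ref{THM:POS}. For $\omega\Subset\Omega$, the resulting picture is the following.
\begin{center}
\begin{tabular}{c|c|c}
 & $K=0$ & $K>0$\\ \hline
$\delta>0$ & $T_*=0$ (known, \cite{MMS}) & $T_*=0$\\
$\delta=0$ & every value $T_*\in[0,\infty]$ occurs & $T_*=\infty$
\end{tabular}
\end{center}

\paragraph{Relation to earlier methods.}
Our starting point is the formalism of Knopf and Liu \cite{KL}. They regard $u$ and $v$ as separate unknowns and encode both couplings in one symmetric form, for which they develop a regularity and spectral theory. This lets us treat all $K\ge0$ by a single argument in Section~\ref{S:NEG}, and again in Section~\ref{S:POS}, where their regularity theorem replaces a boundary Carleman estimate.

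We borrow several other ideas. The nested cutoffs in Section~\ref{S:NEG} go back to Morrey and Nirenberg \cite{MN}. The lower bound in Section~\ref{S:BALL} adapts Koenig's use of Runge's theorem and holomorphic multipliers for the Grushin equation \cite{Koenig}. The upper bound compares cost and dissipation mode by mode, as in \cite{BCG}. Our positive results use the iteration of Lebeau and Robbiano \cite{LR}, the extension of sums of eigenfunctions to harmonic functions (cf.~\cite{Lin,LR}), and random sampling by matrix concentration \cite{Rudelson,Tropp}.

\section{Notation and preliminaries}

\begin{enumerate}[label=$\mathrm{(P\arabic*)}$,ref=$\mathrm{P\arabic*}$,leftmargin=*]
\item The letters $c,C$ denote positive constants that may change from line to line. We write $\ngl$ for a quantity that is $O(\lambda^{-j})$ for every $j$ as $\lambda\to\infty$. We fix
\[
\kappa:=\frac1{40},\qquad \gamma:=\frac{\kappa}{2d}.
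\]

\item We set $\HH^k:=H^k(\Omega)\times H^k(\Gamma)$. The inner product and norm of $\HH^0$ are written $(\cdot,\cdot)$ and $\norm{\cdot}$. Values and norms of a pair $U=(u,v)$ on a subset of $\Omega$ refer to $u$. If $v=u|_\Gamma$, we identify $U$ with $u$.

\item As in \cite{KL}, let $\sigma(K):=1/K$ for $K>0$ and $\sigma(0):=0$, and define
\[
\big((u,v),(\zeta,\xi)\big)_{K,\delta}:=\int_\Omega\nabla u\cdot\nabla\zeta+\delta\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma\xi+\sigma(K)\int_\Gamma(v-u)(\xi-\zeta).
\]
The domain $\VV$ of this form consists of the pairs in $H^1(\Omega)\times L^2(\Gamma)$ such that $v\in H^1(\Gamma)$ if $\delta>0$, and $v=u|_\Gamma$ if $K=0$. The form is densely defined, closed and nonnegative in $\HH^0$. Let $A\ge0$ be the associated self-adjoint operator. Solutions of \eqref{SYS} are mild solutions of $U'+AU=(\one_\omega h,0)$.

\item\label{P:DUAL} By duality (see \cite[Section~11.2]{TW}), null controllability in time $T$ is equivalent to
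\begin{equation}\label{OBS}
\norm{e^{-TA}F}^2\le C\int_0^T\norm{e^{-tA}F}_{L^2(\omega)}^2\dd t\qquad\text{for all }F\in\HH^0 .
\end{equation}
The control for the initial state $U_0$ can then be chosen with $\norm h_{L^2}^2\le C\norm{U_0}^2$.

\item\label{P:EIG} Suppose that $\delta>0$ or $K=0$. Then $A$ has compact resolvent, and $E(I)$ denotes the span of the eigenfunctions with eigenvalues in $I$. Let $\Lambda\ge1$ and $U=(u,v)\in E([0,\Lambda])$.

If $\delta>0$, then \cite[Theorem~3.3]{KL}, applied to $(u,\delta^{1/2}v)$ with $\alpha=\delta^{-1/2}$, gives $\norm U_{\HH^{k+2}}\le C_k(\norm{AU}_{\HH^k}+\norm U)$ for all $k\ge0$ and $K\ge0$. By iteration and interpolation,
\begin{equation}\label{BERN:1}
\norm U_{\HH^k}\le C_k\Lambda^{k/2}\norm U .
\end{equation}
If $\delta=K=0$, then $-\Delta u=Au$ in $\Omega$ and $\deln u=Au$ on $\Gamma$. We have $\norm u_{H^1(\Omega)}\le C\Lambda^{1/2}\norm u$, and regularity for the Neumann problem gives $\norm u_{H^{k+1}(\Omega)}\le C_k(\norm{Au}_{H^k(\Omega)}+\norm u_{H^1(\Omega)})$ for $k\ge1$. Iterating, taking traces and interpolating, we get
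\begin{equation}\label{BERN:2}
\norm u_{H^k(\Omega)}\le C_k\Lambda^{k-1/2}\norm u\quad(k\ge1),\qquad \norm u_{H^s(\Gamma)}\le C_s\Lambda^s\norm u\quad(s\ge0).
\end{equation}
Agmon's inequality in dimension $n$ states that $\norm f_{L^\infty}^2\le C\norm f_{L^2}\norm f_{H^n}$. In both cases, it yields
\begin{equation}\label{BERN:3}
\norm u_{L^\infty(\Omega)}+\norm v_{L^\infty(\Gamma)}\le C\Lambda^{d/2}\norm U,\qquad \norm v_{C^1(\Gamma)}\le C\Lambda^{(d+1)/2}\norm U .
\end{equation}
The first bound implies $\dim E([0,\Lambda])\le C\Lambda^d$.

\item Let $\Omega^r:=\{x\in\Omega:\operatorname{dist}(x,\Gamma)>r\}$. For small $r>0$ and $u\in H^1(\Omega)$, integration along the normals gives
\begin{align}
\norm u^2_{L^2(\Omega\setminus\Omega^r)}&\le Cr\norm u_{L^2(\Gamma)}^2+Cr^2\norm{\nabla u}^2_{L^2(\Omega)},\label{LAY:1}\\
\norm u^2_{L^2(\Gamma)}&\le Cr^{-1}\norm u_{L^2(\Omega^r)}^2+Cr\norm{\nabla u}^2_{L^2(\Omega)}.\label{LAY:2}
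\end{align}
\end{enumerate}

\section{Obstructions for bulk-surface coupling of Robin or Dirichlet type}\label{S:NEG}

Away from $\omega$, the states that are reachable from zero are very regular in tangential directions. If $\delta=0$, the free evolution does not regularize fast enough to match this.

\begin{theorem}\label{THM:NEG}
Let $\delta=0$ and $x_0\in\Gamma\setminus\overline\omega$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=*]
\item If $\Gamma$ is real analytic near $x_0$, there is $T_0>0$ such that $T_*\ge T_0$ for all $K\ge0$.
\item If $K>0$, then $T_*=\infty$, with no assumption of analyticity.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1: Coordinates.} After a rigid motion, $x_0=0$ and $\Omega$ is given near $x_0$ by $x_d>\phi(x')$. We put $\beta:=(1+|\nabla\phi|^2)^{1/2}$ and introduce coordinates $y$ by
\[
x=\big(y',\phi(y')+\beta(y')y_d\big).
\]
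The volume element and the surface element then have the same density $\beta(y')$. Let $\Sigma_s:=(-s,s)^{d-1}$ and $Q_s:=\Sigma_s\times(0,s)$. We fix $R\in(0,1)$ so small that the coordinates are valid near $\overline{Q_{2R}}$ and that $Q_{2R}$ corresponds to a subset of $\Omega\setminus\omega$.

Let $(u,v)$ solve \eqref{SYS} with zero initial state. Let $(\zeta,\xi)\in\VV$ be supported in the chart $Q_{2R}\cup\Sigma_{2R}$. Testing with $(\zeta,\xi)/\beta$, we find
\begin{equation}\label{FLAT}
\int_{Q_{2R}}\!\big(\partial_tu\,\zeta+G\nabla u\cdot\nabla\zeta+(b\cdot\nabla u)\zeta\big)\dd y+\int_{\Sigma_{2R}}\!\big(\partial_tv\,\xi+\sigma(K)(v-u)(\xi-\zeta)\big)\dd y'=0 .
\end{equation}
Here $G$ is the inverse metric tensor and $b=-G\nabla\beta/\beta$. The time derivatives and the coupling term have constant coefficients.

\textit{Step 2: Tangential estimates.} We write $D:=\partial_{y_1}$, $M_j:=\sup_{Q_{2R}}(|D^jG|+|D^jb|)$ and
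\[
N_k(s)^2:=\sup_{0\le t\le T}\norm{D^k(u,v)(t)}^2_{L^2(Q_s)\times L^2(\Sigma_s)}+\norm{\nabla D^ku}^2_{L^2((0,T)\times Q_s)}.
\]
The energy estimate gives $N_0(2R)\le C_T\norm h_{L^2}$. We claim that for $k\ge1$ and $R\le s<s+\eps\le2R$,
\begin{equation}\label{REC}
N_k(s)\le\frac C\eps N_{k-1}(s+\eps)+C\sum_{j=1}^k\binom kjM_jN_{k-j}(s+\eps),
\end{equation}
where $C$ is independent of $k$, $K$ and $T$.

Indeed, $D^k(u,v)$ vanishes at $t=0$ and satisfies \eqref{FLAT} with the right-hand side $-\int(F\cdot\nabla\zeta+f\zeta)$, where
\[
F=\sum_{j=1}^k\binom kj D^jG\,\nabla D^{k-j}u,\qquad f=\sum_{j=1}^k\binom kj D^jb\cdot\nabla D^{k-j}u .
\]
We test with $\chi^2D^k(u,v)$, where $\chi$ is a cutoff between $Q_s$ and $Q_{s+\eps}$ with $|\nabla\chi|\le C/\eps$. The coupling term is nonnegative and can be dropped. The norm of $D^ku$ in $L^2((0,T)\times Q_{s+\eps})$ is at most $N_{k-1}(s+\eps)$, so Young's inequality yields \eqref{REC}. The computation is justified inductively by replacing the last derivative with a difference quotient.

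\textit{Step 3: A consequence of controllability.} Suppose that \eqref{SYS} is null controllable in time $T$. For $0\ne U_0\in\VV$, choose a null control $h$ as in (\ref{P:DUAL}). Let $(u,v)$ be the solution with this control and zero initial state. Then $(u,v)(T)=-e^{-TA}U_0$. Jensen's inequality for the spectral measure of $U_0$ gives
\begin{equation}\label{JEN}
\norm{U_0}^2\exp\Big(-T\,\frac{(U_0,U_0)_{K,0}}{\norm{U_0}^2}\Big)\le(e^{-TA}U_0,U_0)=\big|\big((u,v)(T),U_0\big)\big| .
\end{equation}
We fix a nonzero $\chi_0\in C_c^\infty((-R,R)^{d-2})$ depending on $y_2,\dots,y_{d-1}$, with $\chi_0=1$ if $d=2$.

\textit{Proof of $\mathrm{(a)}$.} For small $R$, analyticity gives $M_j\le B_0^j\,j!$ for $j\ge1$. Let $n\in\N$ and $\nu_k:=N_k(2R-kR/n)$ for $0\le k\le n$. By \eqref{REC},
\[
\nu_k\le\frac{Cn}R\nu_{k-1}+C\sum_{j=1}^k(B_0n)^j\nu_{k-j}.
\]
Choose $B$ so large that $C/(RB)+C\sum_{j\ge1}(B_0/B)^j\le1$. Then $\nu_k\le(Bn)^k\nu_0$ by induction. Hence
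\begin{equation}\label{ANA}
N_n(R)\le C_T(Bn)^n\norm h_{L^2},\qquad\text{with $B$ independent of $K$ and $T$.}
\end{equation}
Let $\tau:=\min\{R,e^{-2}/B\}$. The span of the first $n+1$ Dirichlet eigenfunctions of $(-\tau,\tau)$ contains an $L^2$-normalized function $g_n$ that is orthogonal to all polynomials of degree less than $n$. It satisfies $\norm{g_n'}_{L^2}\le\pi(n+1)/(2\tau)$. Taylor's formula with integral remainder shows that
\begin{equation}\label{MOM}
\Big|\int_{-\tau}^\tau g_nf\Big|\le\frac{\tau^n}{n!}\norm{f^{(n)}}_{L^2(-\tau,\tau)}\qquad\text{for }f\in H^n(-\tau,\tau).
\end{equation}
We extend $g_n$ by zero and take $U_0=(u_0,u_0|_\Gamma)$ with
\[
u_0:=\beta^{-1}g_n(y_1)\,\chi_0\,(1-ny_d/R)_+ .
\]
This pair belongs to $\VV$ for every $K\ge0$, and its coupling term vanishes. Moreover, $c\le\norm{U_0}\le C$ and $(U_0,U_0)_{K,0}\le C_1n\norm{U_0}^2$, with constants independent of $n$, $K$ and $T$. By \eqref{JEN}--\eqref{MOM},
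\[
c\,e^{-C_1nT}\le C\frac{\tau^n}{n!}N_n(R)\le C'(e\tau B)^n\le C'e^{-n},
\]
where $C'$ is independent of $n$. Letting $n\to\infty$, we obtain $T\ge T_0:=1/C_1$.

\textit{Proof of $\mathrm{(b)}$.} Now we may take $U_0=(0,v_0)$, where $v_0:=\beta^{-1}\sin(\pi ny_1/R)\chi_0$ on $\Sigma_R$ and $v_0:=0$ elsewhere. Then $c\le\norm{U_0}\le C$ and $(U_0,U_0)_{K,0}=K^{-1}\norm{U_0}^2$. The sine has a primitive of size $O(1/n)$ that vanishes at $\pm R$. Thus \eqref{JEN}, an integration by parts and \eqref{REC} with $k=1$ give
\[
c\,e^{-T/K}\le CN_1(R)/n\le C'/n .
\]
This is false for large $n$, whatever the value of $T$.
\end{proof}

\section{The minimal time in the ball}\label{S:BALL}

In this section, $\Omega$ is the unit ball $B_1$. We define
\[
\omega^\star:=\{sx: x\in\overline\omega,\ 0\le s\le1\},\qquad \varrho:=\max\big\{s\ge0:\{|x|\le s\}\subset\omega^\star\big\}.
\]

\begin{theorem}\label{THM:BALL}
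Let $\delta=K=0$ and $\Omega=B_1$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=*]
\item We have $T_*\ge\log(1/\varrho)$. In particular, $T_*=\infty$ if $\overline\omega$ misses a ray $\{s\theta:s>0\}$ with $|\theta|=1$.
\item If $\omega$ is rotation invariant, then $\varrho=\sup_{x\in\omega}|x|$ and $T_*=\log(1/\varrho)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first construct the surface modes. For complex $\nu$ with $\operatorname{Re}\nu\ge1$, let
\[
F_\nu(z):=\sum_{k\ge0}\frac{(-z/4)^k}{k!}\prod_{j=0}^{k-1}\frac\nu{\nu+d/2+j}.
\]
Each factor in the product has modulus at most one and differs from one by at most $(d/2+j)/|\nu|$. Hence $F_\nu(z)=e^{-z/4}+O(1/|\nu|)$ uniformly for $|z|\le3$. If $n_1\in\N$ is large and $\operatorname{Re}\nu\ge n_1$, the contraction principle shows that
\begin{equation}\label{FIX}
z=1+\frac{2zF_\nu'(z)}{\nu F_\nu(z)}
\end{equation}
has a unique solution $z_\nu$ with $|z_\nu-1|\le1/2$. It is holomorphic in $\nu$ and real for real $\nu$, and
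\[
\lambda_\nu:=\nu z_\nu=\nu-\tfrac12+O(1/|\nu|).
\]
Let $H_n$ be a homogeneous harmonic polynomial of degree $n>n_1$, and put $\varphi:=F_n(z_n|x|^2)H_n$. The identity $\Delta(|x|^{2k}H_n)=4k(n+d/2+k-1)|x|^{2k-2}H_n$ gives $-\Delta\varphi=\lambda_n\varphi$. Equation \eqref{FIX} says that $\deln\varphi=\lambda_n\varphi$. Thus $A\varphi=\lambda_n\varphi$.

\textit{Proof of $\mathrm{(a)}$.} Let $e^{-T}>\varrho$. Every harmonic polynomial $H=\sum_{n>n_1}H_n$ defines an uncontrolled solution
\[
u(t,x)=\sum_nm_{t,x}(n)H_n(e^{-t}x),\qquad m_{t,x}(\nu):=e^{(\nu-\lambda_\nu)t}F_\nu(z_\nu|x|^2).
\]
Uniformly for $t\in[0,T]$ and $|x|\le1$, we have $m_{t,x}(\nu)=e^{t/2-|x|^2/4}+O(1/|\nu|)$. The remainder is therefore bounded in the Hardy space $H^2$ of the half-plane $\operatorname{Re}\nu>n_1$. By the Paley--Wiener theorem, it equals $\int_0^\infty k_{t,x}(s)e^{-(\nu-n_1)s}\dd s$ with $\norm{k_{t,x}}_{L^2}\le C$. Consequently,
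\begin{equation}\label{REP}
u(t,x)=e^{t/2-|x|^2/4}H(e^{-t}x)+\int_0^\infty k_{t,x}(s)\,e^{n_1s}H(e^{-t-s}x)\dd s .
\end{equation}

Choose $x_1\notin\omega^\star$ with $|x_1|<e^{-T}$, and let $S:=\omega^\star\cup\{|x|\le|x_1|/2\}$. As $S$ is compact and star-shaped, the complement of $S\cup\{x_1\}$ is connected. A function that is harmonic near a compact set with connected complement is a uniform limit of harmonic polynomials on that set (Runge--Walsh theorem, see \cite[Section~2.6]{AG}). Hence there are harmonic polynomials that are bounded by one on $S$ and arbitrarily large at $x_1$. Their Taylor polynomials of degree $n_1$ at the origin have uniformly bounded coefficients. Subtracting these, we obtain a sequence of polynomials $H=\sum_{n>n_1}H_n$ with
\[
|H(x)|\le C|x|^{n_1+1}\ \text{ on }S,\qquad |H(x_1)|\to\infty .
\]
By \eqref{REP}, the corresponding solutions are uniformly bounded on $(0,T)\times\omega$. For $|x|=1$, the factors $m_{T,x}(n)$ are independent of $x$ and bounded below by a positive constant. Orthogonality of spherical harmonics and Poisson's formula then give
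\[
\norm{u(T)}_{L^2(\Gamma)}\ge c\norm{H(e^{-T}\cdot)}_{L^2(\Gamma)}\ge c|H(x_1)|\to\infty .
\]
Thus \eqref{OBS} fails, which proves (a).

\textit{Proof of $\mathrm{(b)}$.} Let $T>\log(1/\varrho)$. Choose a shell $\omega'=\{r_1<|x|<r_2\}\Subset\omega$ and $\tau>0$ such that $T':=T-2\tau>\log(1/r_1)$. An orthonormal basis of spherical harmonics $Y$ splits $\HH^0$ into orthogonal sectors $\{(f(|x|)Y,cY)\}$, which reduce $A$ and $\one_{\omega'}$. It suffices to control each sector from $\omega'$ with a cost that is bounded uniformly in the degree $n$ of $Y$.

We use the Carleman estimate of \cite{MMS} (see also \cite[Lemma~1]{CM}) with time reversed. It provides weights $\alpha,\xi$, each of the form $p(x)/(t(\tau-t))$ with $p$ positive and continuous on $\overline\Omega$, such that
\begin{align*}
s^3\int_0^\tau\norm{e^{-s\alpha}\xi^{3/2}w}^2\dd t&\le Cs^3\int_0^\tau\norm{e^{-s\alpha}\xi^{3/2}w}_{L^2(\omega')}^2\dd t\\
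&\quad+C\int_0^\tau\big\|e^{-s\alpha}\big(\partial_tw-\Delta w,\ \partial_tw-\Delta_\Gamma w+\deln w\big)\big\|^2\dd t
\end{align*}
for all smooth $w$ and all $s\ge s_1$. For an uncontrolled solution of \eqref{DYN} in a sector of degree $n$, the last pair equals $(0,n(n+d-2)w)$. It is absorbed if $s=C(1+n)^{4/3}$. Since $\norm{w(t)}$ is nonincreasing, duality shows that the sector is null controllable in time $\tau$ with cost at most $\exp(C(1+n)^{4/3})$. This settles all bounded $n$.

For large $n$, let $\varphi$ be the normalized surface mode of the sector. It satisfies $\norm\varphi_{L^2(\omega')}\ge cr_1^n$. On $(0,T')$, we use as control the multiple of $e^{-\lambda_n(T'-t)}\one_{\omega'}\varphi$ that makes the state at time $T'$ orthogonal to $\varphi$. Its cost is at most $C\sqrt n\,e^{-nT'}r_1^{-n}\le C$.

Elements of the sector with zero trace satisfy $\norm{\nabla u}_{L^2(\Omega)}^2\ge n^2\norm u^2$, and they have codimension one in the form domain of the sector. By the minimax principle, $\lambda_n$ is the only eigenvalue of the sector below $n^2$. Hence the free evolution on $(T',T'+\tau)$ reduces the norm by the factor $e^{-n^2\tau}$. On the remaining interval, we steer the state to zero at cost at most $C\exp(C(1+n)^{4/3}-n^2\tau)\le C$. This proves (b).
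\end{proof}

\section{A spectral criterion and the case of surface diffusion}\label{S:POS}

Both of our positive results rest on the next proposition. It says that a positive minimal time requires sums of eigenfunctions that are concentrated in a very thin boundary layer.

\begin{proposition}\label{PROP:INV}
Let $\delta>0$ or $K=0$, and suppose that $T_*>0$. Then there are arbitrarily large $\Lambda$ and elements $F\in E([0,\Lambda])$ with $\norm F=1$ such that
\begin{equation}\label{INV}
|p(A/\Lambda)F|\le\exp(-\Lambda^{\gamma/3})\quad\text{on }\Omega^r,\qquad r=\Lambda^{\gamma-1},
\end{equation}
for every polynomial $p(s)=\sum_jp_js^j$ with
\[
\deg p\le\Lambda^{4/5},\qquad \sum_j|p_j|\le\exp(\Lambda^{4/5}),\qquad |p|\le1\ \text{ on }[0,1].
\]
\end{proposition}

\begin{proof}
Write $D=D(\Lambda):=\Lambda^{1-\gamma/2}$. Assume first that for all large $\Lambda$,
\begin{equation}\label{SPEC}
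\norm F^2\le e^{2D}\Lambda\int_0^{1/\Lambda}\norm{e^{-tA}F}^2_{L^2(\omega)}\dd t\qquad\text{for all }F\in E([0,\Lambda]).
\end{equation}
By duality, any state $U$ can then be made orthogonal to $E([0,\Lambda])$ in time $1/\Lambda$ by a control of norm at most $\Lambda^{1/2}e^D\norm U$. The new state has norm at most $(1+e^D)\norm U$. After a free evolution of length $\Lambda^{-\gamma/4}$, its norm is at most $\exp(-\frac12\Lambda^{1-\gamma/4})\norm U$. We repeat this with $\Lambda=2^j\Lambda_0$ for $j=0,1,\dots$. The norms of the controls are summable and the states tend to zero. The total time tends to zero as $\Lambda_0\to\infty$, which contradicts $T_*>0$.

Hence \eqref{SPEC} fails for arbitrarily large $\Lambda$ and some $F$ with $\norm F=1$. The entire $L^2(\omega)$-valued function
\[
G(z):=\int_0^z(e^{-sA/\Lambda}F)|_\omega\dd s
\]
has norm at most $e^{-D}$ on $[0,1]$ and at most $e^3$ for $|z|\le3$. By the two-constants theorem, its norm is at most $Ce^{-cD}$ for $|z|\le1$, with absolute constants. Cauchy's estimates give
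\[
\norm{(A/\Lambda)^jF}_{L^2(\omega)}\le C(j+1)!\,e^{-cD}.
\]
Since $\Lambda^{4/5}\log\Lambda=o(D)$, we obtain $\norm{p(A/\Lambda)F}_{L^2(\omega)}\le e^{-cD/2}$ for large $\Lambda$. Moreover, $\norm{p(A/\Lambda)F}\le1$. Now \eqref{INV} follows from Lemma~\ref{LEM:PROP} in the appendix.
\end{proof}

\begin{theorem}\label{THM:POS}
Let $\delta>0$ and $K\ge0$. Then $T_*=0$ for every $\Omega$ and every $\omega$.
\end{theorem}

\begin{proof}
Otherwise, take $\Lambda$ and $F=(u,v)$ from Proposition~\ref{PROP:INV}. Let $k:=2d+8$. For $x\in\Gamma$, set $f(t):=u(x-tr\n(x))$ on $[0,3]$. By \eqref{BERN:1} and Sobolev's embedding,
\[
|f^{(k)}|\le Cr^k\Lambda^{(k+d)/2}\le C\Lambda^{-2}.
\]
Taylor's formula and the equivalence of norms on polynomials of degree less than $k$ give
\[
\norm f_{C^1([0,3])}\le C\sup_{[2,3]}|f|+C\sup_{[0,3]}|f^{(k)}|\le C\Lambda^{-2},
\]
where we used \eqref{INV} with $p=1$. Thus $|u|\le C\Lambda^{-2}$ on $\overline\Omega$ and $|\deln u|\le C\Lambda^{-1}$ on $\Gamma$. As $v=u+K\deln u$, we get $1=\norm F\le C\Lambda^{-1}$, which is false for large $\Lambda$.
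\end{proof}

\section{Null controllability without surface diffusion on a dense set of domains}\label{S:DENSE}

In this section, $\delta=K=0$. Let $\Omega_0$ be any smooth bounded domain, with boundary $\Gamma_0$ and outward normal $\n_0$. For small $\rho\in C^\infty(\Gamma_0)$, define
\[
\Phi_\rho\big(y+s\n_0(y)\big):=y+\big(s+\chi(s)\rho(y)\big)\n_0(y),\qquad y\in\Gamma_0,
\]
in a tubular neighborhood of $\Gamma_0$, where $\chi$ is a fixed cutoff with $\chi(0)=1$. Extended by the identity, $\Phi_\rho$ is a diffeomorphism of $\R^d$. We set $\Omega_\rho:=\Phi_\rho(\Omega_0)$.

\begin{theorem}\label{THM:DENSE}
Every neighborhood of zero in $C^\infty(\Gamma_0)$ contains a function $\rho$ such that \eqref{DYN} on $\Omega=\Omega_\rho$ is null controllable in every time $T>0$ from every nonempty open set $\omega\subset\Omega$.
\end{theorem}

\paragraph{The domain.}
Let $y_1,y_2,\dots$ be independent random points, distributed according to the normalized surface measure $\nu$ of $\Gamma_0$. Fix $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$. We set
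\[
\rho:=\sum_{k\ge k_0}\eta_k,\qquad \eta_k(y):=\eps_k\,\psi\big(k^2(y-y_k)\big),\qquad\eps_k:=k^{-a_k}.
\]
The deterministic exponents $6\le a_1\le a_2\le\dots$ tend to infinity. They are chosen in \eqref{AK}, independently of $k_0$. For every realization, the series converges in each $C^j(\Gamma_0)$, and its sum tends to zero in $C^\infty(\Gamma_0)$ as $k_0\to\infty$, uniformly in the realization. Whatever the exponents are, all partial sums have $C^2$-norm at most $C/k_0$. We fix a large $k_0$ and show that $\Omega:=\Omega_\rho$ almost surely has the required property. The symbols $\Gamma$, $A$ and $E$ refer to this domain.

For a large integer $\lambda$, we introduce the intervals $I_j:=[\lambda-j\lambda^{3/4},\lambda+j\lambda^{3/4}]$ for $j=1,2,3$, and the scales
\[
r:=\lambda^{\gamma-1},\quad\ell:=\lambda^{2\gamma-1},\quad m:=\lfloor\ell^{-1/2}\rfloor,\quad M:=\lceil\lambda^{d-1-3\kappa}\rceil,\quad M':=\lceil\lambda^{d-1-2\kappa}\rceil .
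\]
Then $\lambda^{1/3}\le m<M<2M<M'\le\lambda^d$ and $\ell^{d-1}\le\lambda^{\kappa-(d-1)}$. The \emph{background domain} is
\[
\tilde\Omega:=\Omega_{\tilde\rho},\qquad\tilde\rho:=\sum_{k_0\le k\le m}\eta_k ,
\]
and objects belonging to it carry a tilde. Near $\Gamma_0$, we use the coordinates $(y,z)\in\Gamma_0\times\R$ defined by $x=y+(\tilde\rho(y)+z)\n_0(y)$. Thus $\tilde\Gamma=\{z=0\}$ and $\Gamma=\{z=\eta(y)\}$, where $\eta:=\rho-\tilde\rho\ge0$. As $k_0$ is large, $1\le|\nabla z|\le2$.

\paragraph{Bumps as sensors.}
The background is smooth at the scale $\ell$. This allows us to construct accurate local test functions.

\begin{lemma}\label{LEM:TEST}
There are constants $C_1\le C_2\le\dots$, depending only on $\Omega_0$ and $\psi$, with the following property. For all large $\lambda$, all $N\in\N$ and all $y_*\in\Gamma_0$, there are smooth functions $\zeta_0,\dots,\zeta_{N+1}$ on $\{|z|\le\ell\}$ that vanish for $|y-y_*|\ge\ell$, such that for each $\mu\in[0,2\lambda]$ the function $\zeta:=\sum_j\mu^j\zeta_j$ satisfies
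\begin{gather*}
\zeta=\psi\big((y-y_*)/\ell\big)\quad\text{and}\quad\partial_{\tilde\n}\zeta=\mu\zeta\qquad\text{on }\tilde\Gamma,\\
|(\Delta+\mu)\zeta|\le C_N\lambda^3|z/\ell|^N,\qquad\norm\zeta_{C^3}+\sum_j\norm{\zeta_j}_{C^3}\le C_N\lambda^4 .
\end{gather*}
\end{lemma}

\begin{proof}
Using only $a_k\ge6$, we have for $j\ge2$
\[
\norm{\tilde\rho}_{C^j}\le C(j)\sum_{k\le m}k^{2j-6}\le C(j)\,m^{2(j-2)}\le C(j)\,\ell^{2-j}.
\]
Let $\ell Y$ be graph coordinates of $\Gamma_0$ centered at $y_*$, and let $Z:=z/\ell$. The map $(Y,Z)\mapsto x/\ell$ and its inverse have derivatives of each positive order bounded in terms of $\Omega_0$ and $\psi$ only. In these coordinates,
\[
\ell^2\Delta=g\,\partial_Z^2+L_1\partial_Z+L_2,\qquad\ell\partial_{\tilde\n}=g^{1/2}\partial_Z+X,\qquad g=|\nabla z|^2\ge1 .
\]
Here $L_1,L_2,X$ are differential operators in $Y$, and all coefficients obey bounds of the same kind.

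We take $\zeta=\sum_{i=0}^{N+1}c_i(Y)Z^i$. The conditions on $\tilde\Gamma$ determine $c_0$ and $c_1=g^{-1/2}(\ell\mu c_0-Xc_0)$. For $0\le i<N$, we define $c_{i+2}$ by requiring that the $i$-th Taylor coefficient of $(\ell^2\Delta+\ell^2\mu)\zeta$ at $Z=0$ vanishes. By induction, $c_i$ is a polynomial of total degree at most $i$ in the two quantities $\ell\mu$ and $\ell^2\mu$, and of degree at most one in the first. Its coefficients are supported in $\operatorname{supp}c_0$, and each of their derivatives is bounded in terms of $i$, $\Omega_0$ and $\psi$. Since $\ell^2\mu\le1$, $\ell\mu\le\lambda$ and $\ell^{-1}\le\lambda$, the estimates follow from Taylor's formula.
\end{proof}

The constants $C_N$ do not depend on the exponents, so we can now choose the latter. Let $N(t)$ be the largest $N\in\N$ with $N\le\log t$ and $C_N\le t$, or zero if there is none. This function is nondecreasing and unbounded. We set
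\begin{equation}\label{AK}
a_k:=\max\big\{6,\ N(k^{1/d})^{1/2}\big\}.
\end{equation}
From now on, $N:=N(\lambda)$. Since $m\ge\lambda^{1/3}$, we have $\norm\eta_{C^1}=\ngl$. Moreover, uniformly for $M<k\le2M$,
\begin{equation}\label{SMALL}
\eps_k\ge\lambda^{-d\sqrt N},\qquad\lambda^{-\gamma N}+\eps_k^2+\sum_{j>M'}\norm{\eta_j}_{C^1}=\eps_k\,\ngl .
\end{equation}
The first bound holds because $k\le\lambda^d$, and it takes care of the term $\lambda^{-\gamma N}$. The sum is at most
\[
C\sum_{j>M'}j^{2-a_k}\le C\eps_k(M')^3(k/M')^{a_k},
\]
where $k/M'\le4\lambda^{-\kappa}$ and $a_k\to\infty$.

We call $k\in(M,2M]$ \emph{isolated} if $|y_k-y_j|\ge2\ell$ for all $j\in(m,M']\setminus\{k\}$. We write $x_k:=\Phi_\rho(y_k)\in\Gamma$ and
\[
\Obs(u):=\max_{0\le j\le2\log\lambda}\norm{A^ju}_{L^2(\Omega^r)}.
\]

\begin{lemma}\label{LEM:SENS}
Let $\lambda$ be large, let $k$ be isolated, and let $u\in E(I_1)$ with $\norm u=1$. Then
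\[
\lambda^{-2}|A^2u(x_k)|\le C\lambda^{-2}|Au(x_k)|+C\lambda^{-1/3}+e^{(\log\lambda)^2}\Obs(u).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be a normalized eigenfunction of $A$ with eigenvalue $\mu\in I_1$. Take $\zeta$ from Lemma~\ref{LEM:TEST} with $y_*=y_k$, and recall that $C_N\le\lambda$. Let $\theta=\theta_0(z/r)$, where $\theta_0\in C_c^\infty((-4,4))$ is fixed and equals one on $[-3,3]$. Then $\theta=1$ near $\Gamma$. As $-\Delta\varphi=\mu\varphi$ and $\deln\varphi=\mu\varphi$, Green's formula gives
\begin{equation}\label{GREEN}
\int_\Gamma\varphi\,(\deln\zeta-\mu\zeta)\dd S=\int_\Omega\varphi\,(\Delta+\mu)(\theta\zeta)\dd x .
\end{equation}

\textit{The boundary term.} Let $H:=\operatorname{div}_{\tilde\Gamma}\tilde\n$, which is bounded. We regard $H$, $\tilde\n$ and $\n_0$ as functions of $y$, and claim that
\begin{equation}\label{HAD}
\deln\zeta-\mu\zeta=-\eta_k\,(\n_0\cdot\tilde\n)\big(\mu^2+(1+H)\mu\big)+\eps_k\ngl\qquad\text{on }\Gamma .
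\end{equation}
Only points with $|y-y_k|<\ell$ matter. The bumps with $j>m$ have radius $j^{-2}<\ell$. As $k$ is isolated, $\eta=\eta_k+\sum_{j>M'}\eta_j$ at these points. Outside $\operatorname{supp}\eta_k$, the claim therefore follows from $\partial_{\tilde\n}\zeta=\mu\zeta$ and \eqref{SMALL}.

Let now $y\in\operatorname{supp}\eta_k$, so that $|y-y_k|<\ell/2$. Put $\tilde x:=\Phi_{\tilde\rho}(y)$ and $x:=\tilde x+\eta\n_0\in\Gamma$. On $\tilde\Gamma$ near $\tilde x$, we have $\zeta=1$, $\nabla\zeta=\mu\tilde\n$ and $\Delta\zeta=-\mu$. Differentiating the second identity along tangent vectors $\tau$, and using the third, we get
\[
D^2\zeta[\tau,\tilde\n]=0,\qquad D^2\zeta[\tilde\n,\tilde\n]=-(1+H)\mu\qquad\text{at }\tilde x .
\]
Furthermore, $|\n(x)-\tilde\n(\tilde x)|\le C\eps_kk^2$. As both are unit vectors, $\n\cdot\tilde\n=1+O(\eps_k^2k^4)$. Taylor's formula gives
\begin{align*}
\zeta(x)&=1+\eta\,(\n_0\cdot\tilde\n)\mu+O(\eps_k^2\lambda^C),\\
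\deln\zeta(x)&=\mu-\eta\,(\n_0\cdot\tilde\n)(1+H)\mu+O(\eps_k^2\lambda^C).
\end{align*}
Together with \eqref{SMALL}, this proves \eqref{HAD}.

\textit{The bulk term.} On $\Omega\cap\{|z|\le3r\}$, we have
\[
|(\Delta+\mu)(\theta\zeta)|\le C_N3^N\lambda^{3-\gamma N}\le\lambda^{6-\gamma N}=\eps_k\ngl .
\]
The remaining region $L:=\{-4r\le z\le-3r\}$ lies in $\Omega^r$, because $|\nabla z|\le2$ and $z\ge0$ on $\Gamma$. On $L$, we have $(\Delta+\mu)(\theta\zeta)=\sum_{j=0}^{N+2}\mu^jf_j$ with functions $|f_j|\le C\lambda^7$ that do not depend on $\mu$.

\textit{Summation.} We expand $u$ in orthonormal eigenfunctions and sum \eqref{GREEN} with the corresponding coefficients. There are at most $C\lambda^d$ terms, and each power of $\mu$ turns into a power of $A$. With $\vartheta:=\eta_k\,\n_0\cdot\tilde\n\ge0$, we obtain
\[
\Big|\int_\Gamma\vartheta\,\big(A^2u+(1+H)Au\big)\dd S\Big|\le\eps_k\ngl+\lambda^8\,\Obs(u).
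\]
By \eqref{BERN:3}, the oscillations of $\lambda^{-2}A^2u$ and $\lambda^{-2}Au$ on $\operatorname{supp}\vartheta$ are at most
\[
CM^{-2}\lambda^{(d+1)/2}\le C\lambda^{-1/3}.
\]
We divide by $\lambda^2\int_\Gamma\vartheta\dd S$ and note that $\int_\Gamma\vartheta\dd S\ge c\,\eps_kk^{-2(d-1)}$. The assertion follows, since $\eps_k^{-1}\le\lambda^{d\sqrt{\log\lambda}}$ by \eqref{SMALL}.
\end{proof}

\paragraph{Sampling of spectral clusters.}
The number $M$ of sensors is much smaller than $\lambda^{d-1}$, so they cannot resolve all functions of frequency at most $\lambda$. They do resolve a narrow spectral cluster, thanks to the following bound.

\begin{lemma}\label{LEM:SUP}
On any smooth bounded domain, there is $C$ such that for large $\lambda$,
\[
\norm u^2_{L^\infty(\Gamma)}\le C\lambda^{d-1-1/8}\norm u^2\qquad\text{for all }u\in E(I_3).
\]
\end{lemma}

\begin{proof}
Let $P:=\sqrt{-\Delta_\Gamma}$. We use two classical facts. The Dirichlet-to-Neumann operator differs from $P$ by an operator that is bounded on $L^2(\Gamma)$ \cite[Chapter~7, Section~11]{Taylor}. The kernel of the spectral projection of $P$ on $[\mu,\mu+1]$ is at most $C(1+\mu)^{d-2}$ on the diagonal \cite{Hor}.

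Let $\norm u=1$ and $v:=u|_\Gamma$. The difference $u_0$ between $u$ and the harmonic extension of $v$ solves $-\Delta u_0=Au$ with zero trace. Hence $\norm{\deln u_0}_{H^{1/2}(\Gamma)}\le C\lambda$. Since $\deln u=Au$ on $\Gamma$ and $\norm{(A-\lambda)u}\le3\lambda^{3/4}$, we get
\begin{equation}\label{QUASI}
(P-\lambda)v=f_1+f_2,\qquad\norm{f_1}_{L^2(\Gamma)}\le C\lambda^{3/4},\qquad\norm{f_2}_{H^{1/2}(\Gamma)}\le C\lambda .
\end{equation}
Let $v_1$ be the projection of $v$ on the spectral subspace of $P$ for $[0,\lambda^{1/2}]\cup[\lambda-\lambda^{7/8},\lambda+\lambda^{7/8}]$. This set is covered by $O(\lambda^{7/8})$ unit intervals, so $\norm{v_1}^2_{L^\infty}\le C\lambda^{d-2+7/8}$.

The complementary projection of $f_2$ has $L^2$-norm at most $C\lambda^{3/4}$. Hence \eqref{QUASI} gives $\norm{v-v_1}_{L^2}\le C\lambda^{-1/8}$. Also, $\norm{v-v_1}_{H^{d-1}}\le C\lambda^{d-1}$ by \eqref{BERN:2}. Agmon's inequality on $\Gamma$ completes the proof.
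\end{proof}

\begin{lemma}\label{LEM:SAMP}
Almost surely, as $\lambda\to\infty$ through the integers,
\[
\sup_{u\in E(I_1),\ \norm u=1}\ \Big|\frac1M\sum_{k\text{ isolated}}u(x_k)^2-\int_{\Gamma_0}(u\circ\Phi_\rho)^2\dd\nu\Big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The space $E(I_1)$ depends on the sampling points. We first replace it by a space that does not.

\textit{Step 1: Comparison with the background.} We pull all functions back to $\Omega_0$ by $\Phi_\rho$ or $\Phi_{\tilde\rho}$. The two Dirichlet forms, and the two inner products, then differ by $O(\norm\eta_{C^1})=\ngl$ as bilinear forms on $H^1(\Omega_0)$. The functions $\rho,\tilde\rho$ are uniformly bounded in every $C^j$, so the constants in (\ref{P:EIG}) are uniform.

Let $\varphi$ be a normalized eigenfunction of $A$ with eigenvalue $\mu\le2\lambda$. Let $c_i$ be its coefficients in an orthonormal eigenbasis of $\tilde A$, with eigenvalues $\tilde\mu_i$. The weak eigenvalue equation for $\varphi$ yields
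\[
\sum_i\frac{(\tilde\mu_i-\mu)^2}{1+\tilde\mu_i}\,c_i^2=\ngl .
\]
If $|\tilde\mu_i-\mu|\ge1$, the weight is at least $1/(2+\mu)$. Hence $\varphi$ differs from its projection on $\tilde E([\mu-1,\mu+1])$ by $\ngl$ in $L^2(\Omega_0)$. Both functions are $O(\lambda^d)$ in $H^d(\Omega_0)$, so the difference is uniformly $\ngl$ by Agmon's inequality.

Summing over at most $C\lambda^d$ eigenfunctions, we see that every normalized element of $E(I_1)$ is within $\ngl$ of $\tilde E(I_2)$ in $C(\overline{\Omega_0})$. With the roles exchanged, every normalized element of $\tilde E(I_2)$ is within $\ngl$ of $E(I_3)$. By the first statement, it suffices to prove the assertion for $\tilde E(I_2)$ and $\Phi_{\tilde\rho}$.

For $y\in\Gamma_0$, consider the quadratic form $q_y(u):=u(\Phi_{\tilde\rho}(y))^2$ on the Euclidean space $\tilde E(I_2)$. We identify quadratic forms with symmetric matrices, and scalars with multiples of the identity. Then $Q:=\int q_y\dd\nu(y)\le C$. Let $\mathcal E_\lambda$ be the event that
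\[
q_y\le\lambda^{d-1-4\kappa}\qquad\text{for all }y\in\Gamma_0 .
\]
This event and the forms $q_y$ depend only on $y_1,\dots,y_m$. Since $4\kappa<1/8$, the second comparison statement and Lemma~\ref{LEM:SUP} show that every realization lies in $\mathcal E_\lambda$ for all large $\lambda$.

\textit{Step 2: Concentration.} We use the following case of the matrix Bernstein inequality \cite[Theorem~1.4]{Tropp}. Let $X_i$ be independent random symmetric $n\times n$ matrices with $0\le X_i\le R$ and $\sum_i\mathbb EX_i\le C_0$, where $C_0\ge1$. Then
\begin{equation}\label{TROPP}
\mathbb P\Big(\Big\|\sum_i(X_i-\mathbb EX_i)\Big\|\ge s\Big)\le2n\exp\Big(-\frac{s^2}{3C_0R}\Big)\qquad\text{for }0<s\le1 .
\end{equation}
We condition on $y_1,\dots,y_m$ and assume that $\mathcal E_\lambda$ holds. We apply \eqref{TROPP} with $n\le C\lambda^d$, $R=C\lambda^{-\kappa}$ and $s=\lambda^{-\kappa/3}$. Each of the following estimates then fails with probability $\ngl$.

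First, the matrices $q_{y_k}/M$ give
\begin{equation}\label{CON:1}
\Big\|\frac1M\sum_{M<k\le2M}q_{y_k}-Q\Big\|\le s .
\end{equation}
Second, let $X_j:=\int_{\{|y-y_j|<2\ell\}}q_y\dd\nu(y)$ for $m<j\le M'$. These matrices satisfy
\[
X_j\le C\ell^{d-1}\lambda^{d-1-4\kappa}\le R,\qquad\sum_j\mathbb EX_j\le CM'\ell^{d-1}Q\le C\lambda^{-\kappa}.
\]
Hence $\sum_jX_j\le2s$.

Third, let $J$ be the set of indices in $(m,M']$ for which a given binary digit has a given value. There are $O(\log\lambda)$ such sets. Let $S_J$ be the union of the balls $\{|y-y_j|<2\ell\}$ over $j\in(m,M']\setminus J$. We condition further on these $y_j$ and apply \eqref{TROPP} to the matrices $\one_{S_J}(y_k)q_{y_k}/M$. This gives
\begin{equation}\label{CON:2}
\frac1M\sum_{k\in J\cap(M,2M]}\one_{S_J}(y_k)\,q_{y_k}\le s+\int_{S_J}q_y\dd\nu(y)\le s+\sum_jX_j\le3s .
\end{equation}

Two distinct indices differ in some binary digit. So if $k\in(M,2M]$ is not isolated, then $k\in J$ and $y_k\in S_J$ for some $J$. By \eqref{CON:1} and \eqref{CON:2},
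\[
\Big\|\frac1M\sum_{k\text{ isolated}}q_{y_k}-Q\Big\|\le C\lambda^{-\kappa/3}\log\lambda
\]
on $\mathcal E_\lambda$, outside an event of probability $\ngl$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:DENSE}]
We fix a realization for which the conclusion of Lemma~\ref{LEM:SAMP} holds.

\textit{Step 1: Clusters are visible from $\Omega^r$.} Let $u\in E(I_1)$ with $\norm u=1$. The functions $\lambda^{-1}Au$ and $\lambda^{-2}A^2u$ belong to $E(I_1)$ and differ from $u$ by $O(\lambda^{-1/4})$ in $\HH^0$. We square the estimate of Lemma~\ref{LEM:SENS}, sum over the isolated indices and divide by $M$. Applying Lemma~\ref{LEM:SAMP} to both functions, we get
\[
\norm u^2_{L^2(\Gamma)}\le o(1)+Ce^{2(\log\lambda)^2}\Obs(u)^2,
\]
uniformly in $u$. By \eqref{LAY:1}, $\norm u^2_{L^2(\Omega)}\le C(r+r^2\lambda)+\Obs(u)^2$. The two left-hand sides add up to one. Hence, for all large integers $\lambda$,
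\begin{equation}\label{CLUSTER}
\norm u\le e^{2(\log\lambda)^2}\Obs(u)\qquad\text{for all }u\in E(I_1).
\end{equation}

\textit{Step 2: Extraction of a cluster.} Suppose that $T_*>0$ for some $\omega$. Take a large $\Lambda$ and $F$ from Proposition~\ref{PROP:INV}, and write $r_\Lambda:=\Lambda^{\gamma-1}$. There is an integer $\lambda\in[0,\Lambda]$ such that the component of $F$ in $E([\lambda,\lambda+1))$ has norm at least $(\Lambda+1)^{-1/2}$. Define
\[
p(s):=\big(1-(s-\lambda/\Lambda)^2\big)^n,\qquad n:=\lceil\Lambda^{3/4}\rceil .
\]
Then $0\le p\le1$ on $[0,1]$, and the moduli of the coefficients of $p$ add up to at most $3^n$. Thus \eqref{INV} applies to $s^jp(s)$ for $0\le j\le2\log\Lambda$. For $\mu\in[0,\Lambda]$, we have
\[
p(\mu/\Lambda)\ge\tfrac12\ \text{ if }|\mu-\lambda|\le1,\qquad p(\mu/\Lambda)\le\exp(-\Lambda^{1/12})\ \text{ if }|\mu-\lambda|\ge\Lambda^{2/3}.
\]
Let $u$ be the component of $p(A/\Lambda)F$ in $E([\lambda-\Lambda^{2/3},\lambda+\Lambda^{2/3}])$. Then $\norm u\ge c\Lambda^{-1/2}$ and $\norm{p(A/\Lambda)F-u}\le\exp(-\Lambda^{1/12})$. We infer from \eqref{INV} that
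\begin{equation}\label{FINAL}
\norm{A^ju}_{L^2(\Omega^{r_\Lambda})}\le\exp(-\Lambda^{\gamma/4})\norm u\qquad\text{for }0\le j\le2\log\Lambda .
\end{equation}

If $\lambda\ge\Lambda^{9/10}$, then $\lambda^{3/4}\ge\Lambda^{2/3}$, so $u\in E(I_1)$. Moreover, $\lambda^{\gamma-1}\ge r_\Lambda$. Thus \eqref{FINAL} contradicts \eqref{CLUSTER}.

If $\lambda<\Lambda^{9/10}$, then $\norm{\nabla u}^2_{L^2(\Omega)}\le2\Lambda^{9/10}\norm u^2$. By \eqref{LAY:1} and \eqref{LAY:2},
\[
\norm u^2\le Cr_\Lambda^{-1}\norm u^2_{L^2(\Omega^{r_\Lambda})}+C\Lambda^{\gamma-1/10}\norm u^2,
\]
which contradicts \eqref{FINAL} with $j=0$. Therefore $T_*=0$ for every $\omega$.
\end{proof}

\appendix
\section{Appendix}

The following estimate propagates smallness from $\omega$ up to a distance $r$ from the boundary. The point is that the exponent deteriorates only linearly in $r$.

\begin{lemma}\label{LEM:PROP}
Let $\delta>0$ or $K=0$. For every $c>0$, there is $c'>0$ such that the following holds for large $\Lambda$, with $D=\Lambda^{1-\gamma/2}$ and $r=\Lambda^{\gamma-1}$. If $U=(u,v)\in E([0,\Lambda])$ satisfies $\norm U\le1$ and $\norm u_{L^2(\omega)}\le e^{-cD}$, then
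\[
|u|\le e^{-c'Dr}=\exp(-c'\Lambda^{\gamma/2})\qquad\text{on }\Omega^r .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: A local estimate.} Let $\mathbb B_\varrho$ be the ball of radius $\varrho$ about the origin in $\R\times\R^d$. Let $W(s,x)$ be harmonic in $\mathbb B_1$ and even in $s$, with $|W|\le1$ and $\norm{W(0,\cdot)}_{L^2(B_{1/4})}\le\eps\le1$. By interior estimates and interpolation, $\norm{W(0,\cdot)}_{H^1(B_{1/4})}\le C\eps^{1/2}$. Also, $\partial_sW(0,\cdot)=0$. The interior H\"older stability of the elliptic Cauchy problem \cite[Theorem~1.7]{ARRV} gives $\norm W_{L^2(\mathbb B_{1/8})}\le C\eps^{\theta_0}$, where $C,\theta_0>0$ depend only on $d$.

Expansion in homogeneous harmonic polynomials shows that $\log\norm W_{L^2(\mathbb B_\varrho)}$ is convex in $\log\varrho$. Hence $\norm W_{L^2(\mathbb B_{1-t/2})}\le C\eps^{\theta t}$ for $0<t\le1/2$, with $\theta=\theta(d)\in(0,1)$. By the mean value property, $|W|\le Ct^{-d}\eps^{\theta t}$ on $\mathbb B_{1-t}$.

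The bulk component of $\cosh(s\sqrt A)U$ is harmonic in $\R\times\Omega$ and even in $s$. By \eqref{BERN:3}, it is bounded by $C\Lambda^{d/2}e^{|s|\sqrt\Lambda}$. Suppose that $B_R(x_0)\subset\Omega$ and $R^{-d/2}\norm u_{L^2(B_{R/4}(x_0))}\le\eps\le1$. After rescaling, we obtain
\begin{equation}\label{LOC}
|u|\le Ct^{-d}\Lambda^{d/2}e^{R\sqrt\Lambda}\,\eps^{\theta t}\qquad\text{on }B_{(1-t)R}(x_0).
\end{equation}

\textit{Step 2: Approaching the boundary.} Fix $r_0>0$ such that $\Omega$ has interior tangent balls of radius $2r_0$ at all boundary points. Set $r_1:=\Lambda^{-1/3}$, $r_2:=\Lambda^{-2/3}$ and $r_3:=r$. We show that for $j=0,\dots,3$, there is $c_j>0$ with
\begin{equation}\label{IND}
|u|\le\exp(-c_jDr_j)\qquad\text{on }\Omega^{r_j}.
\end{equation}
For $j=0$, we apply \eqref{LOC} with $t=1/2$ along finitely many fixed chains of balls that start in $\omega$, and we use $\sqrt\Lambda=o(D)$.

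Assume \eqref{IND} for some $j\le2$, and let $r_{j+1}<\operatorname{dist}(x,\Gamma)\le r_j$. Let $B_R(x_0)$ be the interior ball of radius $R=2r_j$ that is tangent at the boundary point nearest to $x$. Then $B_{R/4}(x_0)\subset\Omega^{r_j}$, and $x\in B_{(1-t)R}(x_0)$ for $t=r_{j+1}/R$. By \eqref{LOC},
\[
|u(x)|\le\Lambda^C\exp\big(2r_j\sqrt\Lambda-\tfrac12\theta c_jDr_{j+1}\big).
\]
Both $\log\Lambda$ and $r_j\sqrt\Lambda\le Cr_{j+1}\Lambda^{5/6}$ are $o(Dr_{j+1})$. This proves \eqref{IND} for $j+1$. The case $j=3$ is the assertion.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{AJMZ} E.M. Ait Ben Hassi, M. Jakhoukh, L. Maniar, and W. Zouhair. Internal null controllability for the one-dimensional heat equation with dynamic boundary conditions. arXiv:2404.01539, 2024.

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, and S. Vessella. The stability for the Cauchy problem for elliptic equations. {\em Inverse Problems}, 25:123004, 2009.

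\bibitem{AG} D.H. Armitage and S.J. Gardiner. {\em Classical Potential Theory}. Springer, London, 2001.

\bibitem{BCG} K. Beauchard, P. Cannarsa, and R. Guglielmi. Null controllability of Grushin-type operators in dimension two. {\em J. Eur. Math. Soc.}, 16:67--101, 2014.

\bibitem{BW} U. Biccari and M. Warma. Boundary null controllability for a heat equation with general dynamical boundary conditions. arXiv:1610.08746, 2016.

\bibitem{CGKM} S.E. Chorfi, G. El Guermai, A. Khoutaibi, and L. Maniar. Boundary null controllability for the heat equation with dynamic boundary conditions. arXiv:2206.10701, 2022.

\bibitem{CM} S.E. Chorfi and L. Maniar. Controllability and inverse problems for parabolic systems with dynamic boundary conditions. arXiv:2409.10302, 2024.

\bibitem{GT} J. Galkowski and J.A. Toth. Pointwise bounds for Steklov eigenfunctions. {\em J. Geom. Anal.}, 29:142--193, 2019.

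\bibitem{HL} P.D. Hislop and C.V. Lutzer. Spectral asymptotics of the Dirichlet-to-Neumann map on multiply connected domains in $\R^d$. {\em Inverse Problems}, 17:1717--1741, 2001.

\bibitem{Hor} L. H\"ormander. The spectral function of an elliptic operator. {\em Acta Math.}, 121:193--218, 1968.

\bibitem{KL} P. Knopf and C. Liu. On second-order and fourth-order elliptic systems consisting of bulk and surface PDEs: Well-posedness, regularity theory and eigenvalue problems. {\em Interfaces Free Bound.}, 23(4):507--533, 2021.

\bibitem{Koenig} A. Koenig. Non-null-controllability of the Grushin operator in 2D. {\em C. R. Math. Acad. Sci. Paris}, 355:1215--1235, 2017.

\bibitem{LR} G. Lebeau and L. Robbiano. Contr\^ole exact de l'\'equation de la chaleur. {\em Comm. Partial Differential Equations}, 20:335--356, 1995.

\bibitem{Lin} F.-H. Lin. Nodal sets of solutions of elliptic and parabolic equations. {\em Comm. Pure Appl. Math.}, 44:287--308, 1991.

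\bibitem{MMS} L. Maniar, M. Meyries, and R. Schnaubelt. Null controllability for parabolic equations with dynamic boundary conditions. {\em Evol. Equ. Control Theory}, 6(3):381--407, 2017. arXiv:1311.0761.

\bibitem{MN} C.B. Morrey and L. Nirenberg. On the analyticity of the solutions of linear elliptic systems of partial differential equations. {\em Comm. Pure Appl. Math.}, 10:271--290, 1957.

\bibitem{Rudelson} M. Rudelson. Random vectors in the isotropic position. {\em J. Funct. Anal.}, 164:60--72, 1999.

\bibitem{Taylor} M.E. Taylor. {\em Partial Differential Equations II}. Springer, New York, second edition, 2011.

\bibitem{Tropp} J.A. Tropp. User-friendly tail bounds for sums of random matrices. {\em Found. Comput. Math.}, 12:389--434, 2012.

\bibitem{TW} M. Tucsnak and G. Weiss. {\em Observation and Control for Operator Semigroups}. Birkh\"auser, Basel, 2009.

\end{thebibliography}
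\end{document}
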